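\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\E{\mathcal E}
\def\Vor{\mathcal V}
\def\ch{\widehat}
\def\eps{\epsilon}
\def\one{\mathbf 1}
\def\dem{\noindent{\sl Proof} --\par}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the number of Boolean functions\\ of nearly maximal nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Boolean function on $\F_2^m$ is far from all affine functions exactly when its Fourier transform is uniformly small. Such functions are sought in secret-key cryptography, and they determine the covering radius of the first order Reed--Muller code. They are also the words of low peak power in multicode transmission (see K.~Paterson \cite{pa}).

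Put $q=2^m$. The largest Fourier coefficient is always at least $\sqrt q$, with equality for the bent functions, which exist only for even $m$. F.~Rodier \cite{ro} showed that it is typically of order $\sqrt{q\log q}$. He also proposed to reach the extremal functions by evaluating the large deviations of the $L_4$ norm of the Fourier transform near its minimum. His aim was the conjecture of Patterson and Wiedemann \cite{pw}, that the bound $\sqrt q$ is asymptotically attained for odd $m$ too.

This conjecture has since been proved by K.-U.~Schmidt \cite{sc}, by a construction using Gauss sums, and its analogue on the torus is treated in \cite{oa}. To our knowledge, the large deviation problem has remained open. It asks how many functions come within a factor $1+\eps$ of the optimum, for fixed $\eps$ and large $m$. Equivalently, it asks for the best rate of a binary code whose peak power is close to its average power. The known upper bounds on the number of bent functions (C.~Carlet and A.~Klapper \cite{ck}, V.~Potapov \cite{po}) do not apply here. They rest on exact congruences, which are destroyed by changing a single value of the function.

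In this article we show that this rate is positive for every $\eps>0$, that it tends to $0$ with $\eps$, and that it lies between two powers of $\eps$ (Theorem \ref{main}). This holds for the norms of $L_\infty$ and of $L_4$, whatever the parity of $m$. The large deviation rate considered by Rodier is therefore strictly less than $\log2$ and tends to $\log 2$. We have not determined the exact powers of $\eps$.

The main point is the upper bound. We regard a nearly optimal function as a short vector in a lattice of rank $2q$, and we prove that this lattice has no dense sublattice. We then count its short vectors by the method of O.~Regev and N.~Stephens-Davidowitz \cite{rs}, into which we insert a theorem of G.~Pisier \cite{pi} in order to avoid any loss depending on $m$. The lower bounds come from perturbing Schmidt's functions.

\section{Preliminaries}

\subsection{Boolean functions}

Let $V_m=\F_2^m$. We identify a Boolean function with its exponential, an element $f$ of $\Omega_m=\{\pm1\}^{V_m}\subset\R^q$. Its Fourier transform is
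$$\ch f(v)=\sum_{x\in V_m}f(x)(-1)^{v\cdot x}.$$
We put $Uf=\ch f/\sqrt q$, so that $U$ is orthogonal and $U^2=I$. The norms $\|\cdot\|_p$ refer to the uniform probability on $V_m$, whereas $|\cdot|$ is the usual Euclidean norm. Logarithms are natural.

\subsection{Nonlinearity and sum of squares}

The nonlinearity of $f$, that is, its Hamming distance to the affine functions, equals $(q-\|\ch f\|_\infty)/2$.

\begin{defi}
The excess of $f$ is $e(f)=\|\ch f\|_4^4/q^2-1$. We denote by $A_m(\eps)$ the number of $f\in\Omega_m$ such that $\|\ch f\|_\infty\le(1+\eps)\sqrt q$, and by $B_m(\eps)$ the number of those such that $e(f)\le\eps$.
\end{defi}

If $g=Uf$, Parseval's identity gives $\sum_v g(v)^2=q$, whence
\begin{equation}\label{exc}
e(f)=\frac1q\sum_v\big(g(v)^2-1\big)^2 .
\end{equation}

\subsection{Known results, statement of the theorem}

Schmidt's theorem \cite{sc} provides functions $f_m\in\Omega_m$ such that
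\begin{equation}\label{sch}
\|\ch{f_m}\|_\infty/\sqrt q\longrightarrow1,\qquad\text{and hence}\qquad e(f_m)\longrightarrow0 .
\end{equation}
J.~Spencer's work \cite{sp} gives exponentially many functions with $\|\ch f\|_\infty\le K\sqrt q$ when $K$ is a large constant. We are concerned with $K$ close to $1$.

\begin{thm}\label{main}
Let $0<\alpha<2/5$ and $0<\beta<1/4$. There are constants $c,C>0$ such that, for every $0<\eps\le1/2$ and every $m\ge m_0(\eps)$,
$$c\,\frac{\eps^2}{\log(1/\eps)}\le\frac1q\log A_m(\eps)\le C\eps^{\alpha},$$
$$\frac{\eps}{16}\log\frac1\eps\le\frac1q\log B_m(\eps)\le C\eps^{\beta}.$$
\end{thm}

These four inequalities are proved in \S\ \ref{sinf} and \S\ \ref{s4}. Throughout, the constants $c$ and $C$ depend at most on the chosen exponents, and may change from line to line.

\section{Short vectors of stable lattices}

\subsection{Stable lattices}

The determinant of a lattice is its covolume in the space that it spans, with $\det\{0\}=1$. A sublattice of $L$ is primitive if it is the intersection of $L$ with a subspace.

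\begin{defi}
A lattice $L$ of rank $n$ in $\R^n$ is stable if $\det L=1$ and $\det M\ge1$ for every sublattice $M$, of any rank.
\end{defi}

We use two classical facts (see \cite{gr,rs}). A lattice has only finitely many sublattices of determinant below a given bound, and
\begin{equation}\label{sub}
\det(M\cap M')\det(M+M')\le\det M\,\det M'.
\end{equation}
They imply the following well-known criterion.

\begin{lem}\label{crit}
Let $L$ have determinant $1$, and let $G$ be a set of orthogonal maps preserving $L$. If every primitive sublattice invariant under $G$ has determinant at least $1$, then $L$ is stable.
\end{lem}

\dem
Otherwise $(\det M)^{1/\operatorname{rank}M}$ has a minimum less than $1$ on the nonzero sublattices. By (\ref{sub}), the sum of two minimizers is a minimizer. There is thus a largest minimizer. It is primitive and invariant under $G$, a contradiction.

\subsection{Gaussian measure of convex bodies}

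Let $\Gamma_s$ be the probability on $\R^n$ with density $s^{-n}e^{-\pi|x|^2/s^2}$. Let $N(K,K')$ be the least number of translates of $K'$ needed to cover $K$. We need three results on a convex body $K$ symmetric about the origin.

\begin{itemize}
\item[(a)] (Anderson \cite{an}.) For every $v$, we have $\Gamma_s(K+v)\le\Gamma_s(K)$.
\item[(b)] (Cordero-Erausquin, Fradelizi and Maurey \cite{cfm}.) The function $t\mapsto\log\Gamma_s(e^{tD}K)$ is concave for every diagonal matrix $D$, and hence, by rotation, for every symmetric $D$.
\item[(c)] (Pisier \cite{pi}, chapter 7.) For $0<p<2$ there is a centred ellipsoid $E$ such that $N(K,tE)$ and $N(E,tK)$ are at most $\exp(C_pn/t^p)$ for all $t\ge1$, where $C_p$ depends only on $p$.
\end{itemize}

\begin{lem}\label{body}
Let $0<p<2$. There are $C_0,s_0>0$, depending only on $p$, with the following property. Let $0<s\le s_0$, and let $K\subset\R^n$ be a symmetric convex body of volume $1$. Suppose that $t\mapsto\Gamma_s(e^{tD}K)$ has derivative zero at $t=0$ for every symmetric $D$ of trace zero. Then
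$$\Gamma_s(K)\ge\exp(-C_0ns^p).$$
\end{lem}

\dem
By (b) and the polar decomposition, $\Gamma_s(K)\ge\Gamma_s(AK)$ for every $A\in SL_n(\R)$. This observation is due to S.~Bobkov \cite{bo}.

Apply (c) with an exponent $p'$ such that $p<p'<2$. Choose $A\in SL_n(\R)$ such that $AE=rB$, where $B$ is the unit ball. The case $t=1$ gives $1\le e^{C_{p'}n}r^n\operatorname{vol}B$, so that $r\ge c\sqrt n$.

Put $u=\sqrt{2\log(1/s)}$ and $t=r/(us\sqrt n)\ge c/(us)$. If $s_0$ is small enough, then $u\ge1$ and $t\ge1$. The integral of $e^{\pi|x|^2/(2s^2)}$ against $\Gamma_s$ is $2^{n/2}$, so Markov's inequality gives
$$\Gamma_s(us\sqrt n\,B)\ge1-2^{n/2}e^{-\pi u^2n/2}\ge1-e^{-u^2}=1-s^2.$$
The ball $us\sqrt n\,B=t^{-1}AE$ is covered by $N(E,tK)$ translates of $AK$. By (a), we conclude that
$$\Gamma_s(AK)\ge(1-s^2)\exp\big(-Cn(us)^{p'}\big)\ge\exp(-C_0ns^p).$$

\subsection{Upper bound on the number of short vectors}

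Let $\Vor(L)$ be the Voronoi cell of $L$, the set of points at least as close to $0$ as to any other point of $L$. It is a symmetric convex body of volume $\det L$. For every fundamental domain $K$ of $L$, periodicity gives
\begin{equation}\label{vor}
\Gamma_s(\Vor(L))=s^{-n}\int_Ke^{-\pi\dist(x,L)^2/s^2}dx\ \ge\ \Gamma_s(K).
\end{equation}
The next two proofs follow Regev and Stephens-Davidowitz \cite{rs}, with Lemma \ref{body} in place of their estimate for convex bodies.

\begin{lem}\label{cell}
With the constants of Lemma \ref{body}, every stable lattice $L$ of rank $n$ satisfies $\Gamma_s(\Vor(L))\ge\exp(-C_0ns^p)$ for $0<s\le s_0$.
\end{lem}

\dem
We argue by induction on $n$. For $A\in SL_n(\R)$, formula (\ref{vor}) gives
\begin{equation}\label{vorA}
\Gamma_s(\Vor(AL))=s^{-n}\int_{\Vor(L)}\max_{v\in L}e^{-\pi|A(x-v)|^2/s^2}dx,
\end{equation}
which is continuous in $A$. The stable lattices form a closed set, and their nonzero vectors have length at least $1$. This set is therefore compact by Mahler's criterion, and we may assume that $L$ minimizes $\Gamma_s(\Vor(L))$ on it.

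Suppose first that $L$ has a sublattice $L'$ of determinant $1$ and of rank strictly between $0$ and $n$. Then $L'$ is primitive and stable. The projection $L''$ of $L$ onto the orthogonal complement of $L'$ is also stable, because each of its sublattices has the same determinant as its inverse image in $L$. The product $\Vor(L')\times\Vor(L'')$ is a fundamental domain of $L$. We conclude by (\ref{vor}) and the induction hypothesis.

Suppose now that there is no such sublattice, as is the case for $n=1$. Only finitely many sublattices have determinant at most $2$, so $AL$ is stable for all $A\in SL_n(\R)$ near $I$. Thus (\ref{vorA}) has a local minimum at $I$. Its integrand is Lipschitz in $A$ near $I$, uniformly in $x$. Moreover, if $x$ is interior to $\Vor(L)$, the maximum is attained at $v=0$ for $A$ close enough to $I$. For $D$ symmetric of trace zero, dominated convergence therefore gives
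$$\frac d{dt}\Gamma_s\big(e^{tD}\Vor(L)\big)\Big|_{t=0}=\frac d{dt}\Gamma_s\big(\Vor(e^{tD}L)\big)\Big|_{t=0}=0 .$$
Lemma \ref{body} applies to $\Vor(L)$ and ends the proof.

\begin{prop}\label{short}
Let $0<\gamma<1/2$. There are $C,\delta_0>0$ such that, for $0<\delta\le\delta_0$, a stable lattice of any rank $n$ has at most $\exp(C\delta^\gamma n)$ vectors $v$ with $|v|^2\le\delta n$.
\end{prop}

\dem
Since $\Vor(L)$ is symmetric and $\cosh\ge1$, we have
$$\Gamma_s(\Vor(L)+v)\ge e^{-\pi|v|^2/s^2}\,\Gamma_s(\Vor(L)).$$
The left-hand sides add up to $1$ as $v$ runs through $L$. By Lemma \ref{cell}, the number in question is at most $\exp(\pi\delta n/s^2+C_0ns^p)$. It suffices to choose $p$ such that $p/(p+2)=\gamma$, and $s=\delta^{1/(p+2)}$.

\begin{rem}
The theorem of \cite{rs} gives $\frac32\exp(C\delta n\log^2n)$, which would be of no use to us for fixed $\delta$. Another approach to such inequalities has recently been given by Letwin, Reis and Rothvoss \cite{lrr}. Any improvement of $\gamma$ carries over to the upper bounds of Theorem \ref{main}.
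\end{rem}

\section{The lattice of the Fourier transform}

For $\sigma>0$, we define a lattice in $\R^q\oplus\R^q$ by
$$L_\sigma=\Big\{\Big(\sqrt\sigma\,x,\ \frac{x-Uy}{\sqrt\sigma}\Big)\ :\ x,y\in\Z^q\Big\}.$$
The defining map is block triangular, which shows that $\det L_\sigma=1$. We also put
$$\sigma_m=3\cdot2^{-\sqrt m/4}.$$

\subsection{Vectors whose transform is integral}

\begin{lem}\label{smith}
Let $0<\mu\le3/2$, and let $M_\mu=\{x\in\Z^q:\mu Ux\in\Z^q\}$. If $M_\mu$ has rank $q$, then $(\det M_\mu)^{1/q}\ge\sigma_m^{-1/2}$.
\end{lem}

\dem
The matrix $\sqrt q\,U$ is the $m$-th tensor power of
$$\begin{pmatrix}1&1\\1&-1\end{pmatrix}=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&0\\0&-2\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
It can thus be written $P\Delta Q$, where $P,Q\in GL_q(\Z)$ and $\Delta$ is diagonal with entries $(-2)^{w(v)}$. Here $w(v)$ is the Hamming weight of $v\in V_m$.

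It follows that $QM_\mu=\bigoplus_vd_v\Z$, where $d_v$ is the least positive integer such that $\mu2^{w(v)-m/2}d_v$ is an integer. Put $Z(v)=m-2w(v)$. Then
$$d_v\ge\max\big(1,\,2^{Z(v)/2}/\mu\big)\ge\tfrac23\,2^{\max(Z(v),0)/2}.$$
For $v$ uniform, $Z$ is a sum of $m$ independent signs. Writing $\E$ for the expectation, we have $\E(Z^2)=m$ and $\E(Z^4)\le3m^2$. H\"older's inequality gives $\E|Z|\ge\sqrt{m/3}$. Since $Z$ is symmetric,
$$(\det M_\mu)^{1/q}=\Big(\prod_vd_v\Big)^{1/q}\ge\tfrac23\,2^{\E|Z|/4}\ge3^{-1/2}\,2^{\sqrt m/8}=\sigma_m^{-1/2}.$$

\subsection{Stability of $L_\sigma$}

\begin{prop}\label{stab}
If $\sigma_m\le\sigma\le1/4$, the lattice $L_\sigma$ is stable.
\end{prop}

\dem
For $a\in V_m$, consider the signed permutations of $\R^q$ given by
$$(T_az)(v)=z(v+a),\qquad (S_az)(v)=(-1)^{a\cdot v}z(v).$$
We have $T_aU=US_a$ and $S_aU=UT_a$. These maps, acting simultaneously on both summands of $\R^q\oplus\R^q$, therefore preserve $L_\sigma$. By Lemma \ref{crit}, it suffices to consider a primitive sublattice $M$ invariant under all of them, whose span $W$ is neither zero nor the whole space.

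The $q^2$ matrices $S_aT_b$ are pairwise orthogonal for the product $\operatorname{tr}({}^t\!XY)$, so they span all $q\times q$ matrices. Hence $(z,z')\in W$ implies $(Xz,Xz')\in W$ for every matrix $X$. As $W$ is proper, it contains no pair with $z$ and $z'$ linearly independent. It thus contains a subspace $\{(\lambda z,\lambda'z):z\in\R^q\}$ with $(\lambda,\lambda')\ne(0,0)$. Two distinct subspaces of this form span the whole space, so $W$ is equal to one of them. In particular $M$ has rank $q$.

If $\lambda=0$, then $M$ is given by the equation $x=0$, and $\det M=\sigma^{-q/2}\ge1$.

If $\lambda\ne0$, then $M$ is given by an equation $y=\mu Ux$ with $\mu$ real. It consists of the vectors $(\sqrt\sigma\,x,(1-\mu)x/\sqrt\sigma)$ with $x\in M_\mu$, where $M_\mu\subset\Z^q$ is defined as in Lemma \ref{smith}. Consequently
$$(\det M)^{2/q}=\Big(\sigma+\frac{(1-\mu)^2}\sigma\Big)(\det M_\mu)^{2/q}.$$
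If $|1-\mu|\ge1/2$, both factors are at least $1$. Otherwise Lemma \ref{smith} shows that the product is at least $\sigma/\sigma_m\ge1$.

\subsection{Functions whose transform is almost integral}

The upper bounds of Theorem \ref{main} will follow from a more general statement.

\begin{thm}\label{near}
Let $0<\gamma<1/2$. There is a constant $C$ such that, for all $m\ge1$, $\sigma\ge\sigma_m$ and $b\in\R^q$,
$$\#\big\{f\in\Omega_m:\ \dist(Uf,\,b+\Z^q)\le\sigma\sqrt q\,\big\}\le\exp(C\sigma^\gamma q).$$
\end{thm}

\dem
We may assume that $4\sigma\le\min(1,\delta_0)$, since otherwise the trivial bound $2^q$ suffices. For each $f$ in the set, choose $y\in\Z^q$ with $|Uf-b-y|\le\sigma\sqrt q$, and associate with $f$ the point
$$\Big(\sqrt\sigma\,f,\ \frac{f-Uy}{\sqrt\sigma}\Big)\in L_\sigma .$$
These points are distinct. The square of their distance to $(0,Ub/\sqrt\sigma)$ is
$$\sigma|f|^2+\sigma^{-1}|Uf-y-b|^2\le2\sigma q .$$
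Subtracting one of them from all of them, we get as many vectors of $L_\sigma$ of squared length at most $8\sigma q$. The lattice is stable by Proposition \ref{stab}, and we apply Proposition \ref{short} with $n=2q$ and $\delta=4\sigma$.

\section{Study of $\|\ch f\|_\infty$}\label{sinf}

\subsection{Upper bound on $A_m(\eps)$}

\begin{prop}
Let $0<\alpha<2/5$. If $0<\eps\le1/2$ and $\eps^{4/5}\ge\sigma_m$, then $A_m(\eps)\le\exp(C\eps^\alpha q)$.
\end{prop}

\dem
Put $\tau=\eps^{3/5}$ and $\eta=5\eps^{2/5}$. We may assume that $\eta\le1/2$. Let $f$ be counted by $A_m(\eps)$, and let $g=Uf$. Since $g^2-1$ has sum zero,
$$\sum_v|g(v)^2-1|=2\sum_v\max\big(g(v)^2-1,0\big)\le5\eps q.$$
Write $g=y+r$, where $y(v)=\pm1$ is the sign of $g(v)$. Then $|r(v)|\le|g(v)^2-1|$. Next write $r=\tau z+r'$, where the integer $z(v)$ is obtained by rounding $r(v)/\tau$ towards zero. We have $|r'(v)|\le\min(\tau,|r(v)|)$, and therefore
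$$\sum_v|z(v)|\le\eta q,\qquad |r'|^2\le5\eps\tau q=5\eps^{8/5}q .$$
The number of possible vectors $z$ is at most
$$\eta^{-\eta q}\Big(\sum_{k\in\Z}\eta^{|k|}\Big)^q\le\exp\big(\eta q(\log(1/\eta)+3)\big)\le\exp(C\eps^\alpha q).$$
For each of them, apply Theorem \ref{near} with $b=\tau z$, $\sigma=\sqrt5\,\eps^{4/5}$ and $\gamma=5\alpha/4$. It leaves at most $\exp(C\eps^\alpha q)$ functions $f$.

\subsection{Lower bound on $A_m(\eps)$}

We use Spencer's theorem \cite{sp} in the following form. There is an absolute constant $K$ such that, if a matrix $X$ has entries in $[-1,1]$, at most $2q$ rows and $n\le q$ columns, then some $\xi\in\{\pm1\}^n$ satisfies
$$\|X\xi\|_\infty\le D(n):=K\sqrt{n\log(4q/n)}.$$
The function $D$ is increasing on $[0,q]$.

\begin{prop}
If $0<\eps\le1/2$ and $m$ is large enough, then $\log A_m(\eps)\ge c\,q\eps^2/\log(1/\eps)$.
\end{prop}

\dem
Fix an integer $k\ge1$, and take $f_m$ as in (\ref{sch}). We first find a set on which $f_m$ can be erased at little cost. Put $R_0=V_m$. Given $R_i$, of cardinality $n_i$, Spencer's theorem provides signs $\xi_i$ on $R_i$, extended by zero, such that
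$$\|\ch{f_m\xi_i}\|_\infty\le D(n_i),\qquad\Big|\sum_x\xi_i(x)\Big|\le D(n_i).$$
Let $R_{i+1}=\{x:\xi_i(x)=1\}$, so that $\one_{R_{i+1}}=(\one_{R_i}+\xi_i)/2$. Then $n_i=2^{-i}q+O(\sqrt q)$. For $m$ large and $i\le k$, it follows that $D(n_i)\le K_1\sqrt{k2^{-i}q}$, with $K_1$ absolute. The set $R=R_k$ thus satisfies
$$\|\ch{f_m\one_R}-2^{-k}\ch{f_m}\|_\infty\le\sum_{i<k}2^{i-k}D(n_i)\le3K_1\sqrt{k2^{-k}q}.$$

For each subset $S$ of $R$, choose signs $\zeta$ on $S$ and $\zeta'$ on $R\setminus S$, extended by zero, whose Fourier transforms are bounded by $D(n_k)$. The two functions $f_\pm=f_m(1-\one_R)+\zeta\pm\zeta'$ belong to $\Omega_m$, and
$$\|\ch{f_\pm}\|_\infty\le\|\ch{f_m}\|_\infty+5K_1\sqrt{k2^{-k}q}.$$
Take for $k$ the least positive integer such that $5K_1\sqrt{k2^{-k}}\le\eps/2$, so that $2^{-k}\ge c\,\eps^2/\log(1/\eps)$. By (\ref{sch}), both functions are counted by $A_m(\eps)$ for $m$ large. The pair $(f_+,f_-)$ determines $S$, which is the part of $R$ where they agree. Hence $A_m(\eps)^2\ge2^{n_k}$, and the proposition follows.

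\section{Study of $\|\ch f\|_4$}\label{s4}

\subsection{Upper bound on $B_m(\eps)$}

\begin{prop}\label{up4}
Let $0<\beta<1/4$. If $\eps\ge\sigma_m^2$, then $B_m(\eps)\le\exp(C\eps^\beta q)$.
\end{prop}

\dem
For every real $t$ we have $\dist(t,\Z)\le\big||t|-1\big|\le|t^2-1|$. By (\ref{exc}), it follows that $\dist(Uf,\Z^q)^2\le q\,e(f)$. We apply Theorem \ref{near} with $b=0$, $\sigma=\sqrt\eps$ and $\gamma=2\beta$.

\subsection{Lower bound on $B_m(\eps)$}

Let $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$.

\begin{prop}\label{low4}
For $0<\eps<8$, we have
$$\liminf_m\frac1q\log B_m(\eps)\ge h(\eps/16).$$
\end{prop}

\dem
Put $\delta=\eps/16$ and $\theta=1-2\delta$. Let $f$ be obtained from $f_m$ by changing each value independently with probability $\delta$, and put $g=Uf_m$. Then $Uf(v)=\theta g(v)+Z_v$, where $Z_v$ is a sum of $q$ independent centred variables bounded by $2/\sqrt q$. We have
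$$\E(Z_v^2)=1-\theta^2,\qquad|\E(Z_v^3)|\le\frac8{\sqrt q},\qquad\E(Z_v^4)\le3(1-\theta^2)^2+\frac{16}q .$$
Expand the fourth power and average over $v$. Since $\|g\|_1\le\|g\|_2=1$, we obtain
\begin{align*}
\E\big(e(f)\big)&\le\theta^4\big(1+e(f_m)\big)+6\theta^2(1-\theta^2)+3(1-\theta^2)^2-1+\frac{48}{\sqrt q}\\
&=2(1-\theta^4)+o(1).
\end{align*}
Now $2(1-\theta^4)<16\delta=\eps$, and $e(f)\ge0$. By Markov's inequality, the probability that $e(f)\le\eps$ stays bounded away from zero as $m$ grows.

On the other hand, with probability tending to $1$, the number of changed values differs from $\delta q$ by at most $q^{2/3}$. Each such outcome has probability $\exp(-qh(\delta)+o(q))$. At least $\exp(qh(\delta)-o(q))$ functions therefore satisfy $e(f)\le\eps$.

\bigskip

Since $h(\eps/16)>(\eps/16)\log(1/\eps)$, this completes the proof of Theorem \ref{main}.

\subsection{Large deviations}

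Give $\Omega_m$ the uniform probability. With a view to applying the G\"artner--Ellis theorem, Rodier introduces at the end of \cite{ro} the function
$$\phi_q(u)=\frac1q\log\E\big(e^{uq\,e(f)}\big).$$

\begin{cor}
Let $0<\beta<1/4$. For every $t>0$,
$$\log(1+e^{-16t})\le\log2+\liminf_m\phi_q(-t)\le\log2+\limsup_m\phi_q(-t)\le Ct^{-\beta}.$$
\end{cor}

\dem
For every $\eps>0$ we have
$$B_m(\eps)\,e^{-t\eps q}\le\sum_{f\in\Omega_m}e^{-tq\,e(f)}\le B_m(1/t)+2^qe^{-q}.$$
The upper bound follows from Proposition \ref{up4}. The lower bound follows from Proposition \ref{low4}, because the maximum of $h(\delta)-16t\delta$ on $0<\delta<1/2$ is $\log(1+e^{-16t})$.

\bigskip

Every limit $\phi$ of a subsequence of $(\phi_q)$ on the negative half-line is thus convex, strictly greater than $-\log2$, and tends to $-\log2$ at $-\infty$. Its slopes are positive and tend to $0$. If $\phi$ is differentiable, its derivative consequently takes all sufficiently small positive values, which is the last hypothesis required in \cite{ro}.

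We have proved neither that the whole sequence converges nor that its limits are differentiable. As for the exact order, we expect the perturbations used in Proposition \ref{low4} to account for it.

\begin{conj}
The limit of $q^{-1}\log B_m(\eps)$ as $m\to\infty$ exists, and is equivalent to $(\eps/16)\log(1/\eps)$ as $\eps\to0$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{an} T.~W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, Proc. Amer. Math. Soc. 6 (1955).

\bibitem{bo} S.~G. Bobkov, On Milman's ellipsoids and $M$-position of convex bodies, Contemp. Math. 545 (2011).

\bibitem{ck} C. Carlet and A. Klapper, Upper bounds on the numbers of resilient functions and of bent functions, 23rd Symposium on Information Theory in the Benelux, 2002.

\bibitem{cfm} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, J. Funct. Anal. 214 (2004).

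\bibitem{gr} D. Grayson, Reduction theory using semistability, Comment. Math. Helv. 59 (1984).

\bibitem{lrr} B. Letwin, V. Reis and T. Rothvoss, Strongly log-concave measures and lattices, arXiv:2610.29238.

\bibitem{oa} OpenAI, Ultraflat real Littlewood polynomials, preprint, 2026.

\bibitem{pa} K.~G. Paterson, On codes with low peak-to-average power ratio for multicode CDMA, IEEE Trans. Inform. Theory 50 (2004).

\bibitem{pw} N.~J. Patterson and D.~H. Wiedemann, The covering radius of the $(2^{15},16)$ Reed--Muller code is at least 16276, IEEE Trans. Inform. Theory 29 (1983).

\bibitem{pi} G. Pisier, The volume of convex bodies and Banach space geometry, Cambridge University Press, 1989.

\bibitem{po} V.~N. Potapov, Upper bounds on the numbers of binary plateaued and bent functions, preprint, 2023.

\bibitem{rs} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, Ann. of Math. 199 (2024).

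\bibitem{ro} F. Rodier, Sur la non-lin\'earit\'e des fonctions bool\'eennes, Acta Arith. 115 (2004).

\bibitem{sc} K.-U. Schmidt, Asymptotically optimal Boolean functions, J. Combin. Theory Ser. A 164 (2019).

\bibitem{sp} J. Spencer, Six standard deviations suffice, Trans. Amer. Math. Soc. 289 (1985).

\end{thebibliography}

\end{document}
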